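\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\No}{{\mathcal N}}

\begin{document}

\title[Sweeps of closed curves]
{Sweeps of closed curves and a counterexample to Lelek's conjecture
on the surjective span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A conjecture going back to Lelek states that the surjective span of a
connected metric space is at least one half of its span, and that the
same holds for the semispans. We disprove both statements by means of
polygonal graphs in euclidean three-space, for which both ratios are
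smaller than any prescribed number above $1/4$. We also determine the
infimum of the surjective semispans of the continua which contain a
given simple closed curve.
\end{abstract}

\maketitle

\noindent
{\small 2020 AMS subject classification: 54F15, 54F50, 54E35.}\\
{\small Keywords and phrases: span, semispan, surjective span, continua,
simple closed curves, sets cutting the arcs, ring-width.}

\section{Introduction}\label{sec-1}

The span, introduced by Lelek in 1964 \cite{Le-64}, is one of the classical
tools of continuum theory. It measures how far from each other two points
can stay while they move over the same set. Chainable continua have span
zero. The converse was an open problem for some forty years, until Hoehn
\cite{Ho-11} disproved it, and continua of span zero were later a main
ingredient in the classification of the homogeneous plane continua by Hoehn
and Oversteegen \cite{HoOv-16}.

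There are four standard versions of this notion (see \cite{Le-77}). Let
$(X,d)$ be a nonempty connected metric space and let
$\pi_1,\pi_2:X\times X\to X$ be the projections. For a nonempty connected
set $Z\subseteq X\times X$ we put
$$\delta(Z):=\inf\{d(x,y):\,(x,y)\in Z\}.$$
Each of the following numbers is the supremum of $\delta(Z)$ over the sets
$Z$ satisfying the condition written next to it:
$$
\begin{array}{lll}
\mbox{the \textit{span}} & \sigma(X), & \pi_1(Z)=\pi_2(Z);\\
\mbox{the \textit{semispan}} & \sigma_0(X), & \pi_1(Z)\supseteq\pi_2(Z);\\
\mbox{the \textit{surjective span}} & \sigma^*(X), & \pi_1(Z)=\pi_2(Z)=X;\\
\mbox{the \textit{surjective semispan}} & \sigma_0^*(X), & \pi_1(Z)=X.
\end{array}
$$
The definitions give at once
\begin{equation}\label{eq-1.1}
\sigma^*(X)\le\sigma(X)\le\sigma_0(X),\qquad
\sigma^*(X)\le\sigma_0^*(X)\le\sigma_0(X).
\end{equation}

The span and the semispan cannot decrease when the space is enlarged. The
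surjective versions can, since a larger space has more points which must be
visited. In \cite{Le-76} Lelek found a simple triod whose surjective span is
only one half of its span. He then asked whether this is the worst possible
loss (see \cite{Le-76,Le-77}). The resulting conjecture, as recorded by West
\cite{We-89,We-91}, is that
\begin{equation}\label{eq-1.2}
\sigma^*(X)\ge\tfrac12\,\sigma(X)\qquad\mbox{and}\qquad
\sigma_0^*(X)\ge\tfrac12\,\sigma_0(X)
\end{equation}
for every nonempty connected metric space $X$.

The relations among the four spans have been studied from several points of
view. Davis \cite{Da-84} proved that a continuum has span zero if and only if
it has semispan zero. West computed or estimated the spans of various classes
of simple triods in \cite{We-88,We-89} and considered \eqref{eq-1.2} for
convex continua in \cite{We-91}. Hoehn and Karassev \cite{HoKa-09} gave a
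general method for building metrics with prescribed distances between certain
pairs of points, and used it to separate the variants of the span on triods
and on simple closed curves. To our knowledge, both inequalities in
\eqref{eq-1.2} have remained open, even for finite graphs.

\medskip
Our purpose is to show that they are both false. For every $\varepsilon>0$ we
construct a polygonal graph $X\subseteq\R^3$, with the euclidean distance,
such that
$$\sigma(X)\ge 2-\varepsilon\qquad\mbox{and}\qquad
\sigma_0^*(X)\le\tfrac12+\varepsilon$$
(see Theorem \ref{th-4.1}). In view of \eqref{eq-1.1}, neither inequality in
\eqref{eq-1.2} holds with any constant greater than $1/4$ in place of $1/2$.
The graph is a \textit{noose}, that is, a simple closed curve with an arc
attached to it by one end point.

The example comes from a general formula. To a simple closed curve $A$ we
associate its \textit{width} $w(A)$. Roughly speaking, this is the length of
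the shortest leash which allows two points to start together, go around $A$
in opposite senses and meet again (Definition \ref{def-2.2}). It is a min-max
counterpart of the so-called essential span, and for plane polygons it is
essentially the elastic ring-width of Goodman, Pach and Yap \cite{GoPaYa-89}.
In Theorem \ref{th-3.2} we prove that
$$\inf\{\sigma_0^*(X):\,X\mbox{ is a continuum containing }A
\mbox{ isometrically}\}=\tfrac12\,w(A).$$
So the factor $1/2$ in Lelek's conjecture is correct if it is applied to the
width of the curve. The conjecture fails because the span of a curve in
$\R^3$ can be almost twice its width, as we show with a curve made of
Archimedean spirals.

The idea of lowering the surjective span by adding arcs is already present in
Lelek's triod. Our arc follows the midpoint of the leash, but only after
winding many times around the curve and half as many times back. The reason
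for this detour is explained in Remark \ref{rem-3.1}. Both bounds in the
formula are obtained by looking at closed sets which cut the arcs between two
given sets, in the sense of Pireddu and Zanolin \cite{PiZa-07}. For the lower
bound we also use a variant of the classical mountain climbing argument
(see \cite{GoPaYa-89}).

\medskip
In Section \ref{sec-2} we define the width and collect the topological facts
that we need. Section \ref{sec-3} contains the construction of the noose and
the proof of the above formula. The spiral curve and the counterexample are
given in Section \ref{sec-4}.

\medskip
Let us fix some terminology. A \textit{continuum} is a nonempty compact
connected metric space. A \textit{path} is a continuous map defined on a
compact interval. A \textit{loop} in a metric space $Y$ is a continuous
periodic map $c:\R\to Y$. Unless otherwise stated its period is $1$, and we
regard it also as a map on the circle $S:=\R/\Z$; other periods are reduced to
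this case by a linear change of the parameter. Norms are denoted by
$|\cdot|$. We shall use the fact that, in a locally path connected space, two
points of a connected subset of an open set can be joined by a path in that
open set.

\section{Topological lemmas on loops and sweeps}\label{sec-2}

We begin with a notion taken from \cite[Definition 2.1]{PiZa-07}.

\begin{definition}\label{def-2.1}
Let $B_0,B_1,C$ be closed subsets of a path connected metric space $Y$, with
$B_0$ and $B_1$ nonempty and disjoint. The set $C$ \textit{cuts the arcs
between $B_0$ and $B_1$} if it meets every path in $Y$ which goes from $B_0$
to $B_1$.
\end{definition}

The next lemma is a classical fact of plane topology. In this form it is the
two-dimensional case of \cite[Corollary 4.1]{PiZa-07}.

\begin{lemma}\label{lem-2.1}
If a closed subset $C$ of a compact rectangle cuts the arcs between two
opposite sides, then $C$ contains a continuum which meets both of the other
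two sides.
\end{lemma}

We come now to the quantity on which the paper is based.

\begin{definition}\label{def-2.2}
A \textit{sweep} is a pair of continuous functions $u,v:[0,1]\to\R$ such that
$$v(0)=u(0),\qquad v(1)=u(1)+1.$$
Given a loop $c$ in a metric space $(Y,d)$, the \textit{mesh} of the sweep on
$c$ is
$$\max_{0\le\tau\le1}d\bigl(c(u(\tau)),c(v(\tau))\bigr),$$
and the \textit{width} $w(c)$ is the infimum of the meshes of all the sweeps.
If $c$ is a homeomorphism of $S$ onto a simple closed curve $A$, we write
$w(A):=w(c)$.
\end{definition}

No monotonicity is required of $u$ and $v$. The number $w(A)$ does not depend
on $c$. Indeed, a lift of a homeomorphism of $S$ carries sweeps to sweeps,
provided that $u$ and $v$ are interchanged when the orientation is reversed.

Our first observation is that a point moving on the circle cannot avoid both
ends of a sweep.

\begin{lemma}\label{lem-2.2}
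Let $(u,v)$ be a sweep and let $y:[0,1]\to\R$ be continuous. Then there is
$\tau\in[0,1]$ such that $y(\tau)-u(\tau)\in\Z$ or $y(\tau)-v(\tau)\in\Z$.
\end{lemma}

\begin{proof}
Otherwise the integer parts of $y-u$ and of $y-v$ would both be constant. This
is impossible, since they are equal at $\tau=0$ and differ by $1$ at $\tau=1$.
\end{proof}

On the other hand, one can always keep away from a single moving point, up to
half the width, while staying on the loop.

\begin{lemma}\label{lem-2.3}
Let $c$ be a loop and $\ell:[0,1]\to Y$ a path in a metric space $(Y,d)$. If
$0<r<w(c)/2$, then the set
$$F:=\{(t,y)\in[0,1]\times\R:\,d(\ell(t),c(y))\ge r\}$$
contains a continuum whose first projection is the whole of $[0,1]$.
\end{lemma}

\begin{proof}
Fix $r'$ with $r<r'<w(c)/2$ and an integer $n\ge1$ such that
$$d(\ell(t),\ell(t'))<r'-r\quad\mbox{whenever }\;|t-t'|\le1/n.$$
By Lemma \ref{lem-2.1}, it is enough to prove that every path in the rectangle
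$[0,1]\times[0,n]$ from the side $y=0$ to the side $y=n$ meets $F$.

Suppose that some such path avoids $F$. For $i=0,\dots,n$, let $(t_i,i)$ be
its first point on the line $y=i$. There are $i<j$ with $|t_i-t_j|\le1/n$. We
follow the path from $(t_i,i)$ to $(t_j,j)$ and then the segment from
$(t_j,j)$ to $(t_i,j)$. Setting $k:=j-i\ge1$ and joining the translates of this
new path by the multiples of $(0,k)$, we obtain continuous functions
$t:\R\to[0,1]$ and $y:\R\to\R$ such that, for every $\tau\in\R$,
\begin{equation}\label{eq-2.1}
t(\tau+1)=t(\tau),\quad y(\tau+1)=y(\tau)+k,\quad
d\bigl(\ell(t(\tau)),c(y(\tau))\bigr)<r'.
\end{equation}
After a translation of $\tau$, we may assume that $t$ attains its maximum at
$0$. Let $b>0$ be a point where it attains its minimum. On the rectangle
$[0,b]\times[0,1]$, the continuous function
$$(\tau,\lambda)\mapsto t(\tau+\lambda)-t(\tau)$$
is nonpositive for $\tau=0$ and nonnegative for $\tau=b$. Hence its zero set
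cuts the arcs between these two sides and, by Lemma \ref{lem-2.1}, contains a
continuum joining the sides $\lambda=0$ and $\lambda=1$. By \eqref{eq-2.1} and
the triangle inequality, this continuum lies in the relatively open set
$$\bigl\{(\tau,\lambda):\,
d\bigl(c(y(\tau)),c(y(\tau+\lambda))\bigr)<2r'\bigr\}.$$
The latter set therefore contains a path from $\lambda=0$ to $\lambda=1$.
Along it we put $u:=y(\tau)$ and $v:=y(\tau+\lambda)$. The difference $v-u$
goes from $0$ to $k\ge1$. Stopping when it first equals $1$, we get a sweep of
mesh less than $2r'<w(c)$, which is a contradiction.
\end{proof}

\section{Surjective semispan of continua containing a given curve}\label{sec-3}

Lemma \ref{lem-2.3} gives a lower bound which holds in any continuum.

\begin{theorem}\label{th-3.1}
If $c$ is a loop in a continuum $X$, then $\sigma_0^*(X)\ge w(c)/2$.
\end{theorem}

\begin{proof}
We may suppose that $w(c)>0$ and fix $r$ with $0<r<w(c)/2$. We embed $X$
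isometrically in a Banach space and denote by $K$ its closed convex hull,
which is compact. Since $X$ is a continuum, for every $n\ge1$ there is a finite
sequence in $X$ which is $1/n$-dense and whose consecutive terms are less than
$1/n$ apart. The polygonal path $\ell_n$ with these vertices lies in $K$, and
its range is at Hausdorff distance at most $1/n$ from $X$.

Let $\Gamma_n$ be the continuum given by Lemma \ref{lem-2.3} for $\ell_n$, and
set
$$Z_n:=\{(\ell_n(t),c(y)):\,(t,y)\in\Gamma_n\}\subseteq K\times X.$$
A subsequence of the continua $Z_n$ converges in the Hausdorff metric to a
continuum $Z$ (see \cite[Chapter IV]{Na-92}). In the limit we have
$\pi_1(Z)=X$, $Z\subseteq X\times X$ and $\delta(Z)\ge r$. Thus
$\sigma_0^*(X)\ge r$.
\end{proof}

We are going to show that this bound is sharp for every simple closed curve.
Let $\No$ be the noose obtained from the disjoint union of the circle $S$ and
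the interval $[0,3]$ by identifying $0\in[0,3]$ with the class of $0$ in $S$.
When a real number denotes a point of $\No$, it always refers to the interval.
We define the continuous map
$$h:\No\to[0,3],\qquad h=0\;\mbox{ on }S,\qquad h(s)=s\;\mbox{ for }s\in[0,3].$$

\begin{definition}\label{def-3.1}
Let $c$ be a loop in a normed space $E$ and let $(u,v)$ be a sweep. After a
translation of the parameter of $c$, we assume that $u(0)=v(0)=0$. We fix an
integer $M>\max|u|$ and define continuous functions $U,V:[1,3]\to\R$ by
$$
\begin{array}{ll}
U(s)=V(s):=M(3-s), & \mbox{for }1\le s\le2,\\[1mm]
U(s):=M+u(s-2),\quad V(s):=M+v(s-2), & \mbox{for }2\le s\le3.
\end{array}
$$
The \textit{noose map} associated with $c$ and $(u,v)$ is the continuous map
$\varphi:\No\to E$ which agrees with $c$ on $S$ and satisfies
$$
\varphi(s):=
\begin{cases}
c(2Ms), & 0\le s\le1,\\
\tfrac12\bigl(c(U(s))+c(V(s))\bigr), & 1\le s\le3.
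\end{cases}
$$
\end{definition}

Thus $\varphi$ winds $2M$ times around the loop, goes $M$ times back and then
follows the midpoints of the chords of the sweep. We note that
\begin{equation}\label{eq-3.1}
0<U\le2M,\qquad U(1)=V(1)=2M,\qquad V(3)=U(3)+1.
\end{equation}

\begin{lemma}\label{lem-3.1}
Suppose that the sweep has mesh at most $2r$ on $c$. Then the set
$$C:=\{(p,q)\in\No\times\No:\,|\varphi(p)-\varphi(q)|\le r\}$$
cuts the arcs between $\{1\}\times\No$ and $\{3\}\times\No$ in $\No\times\No$.
\end{lemma}

\begin{proof}
By the assumption on the mesh,
\begin{equation}\label{eq-3.2}
|\varphi(s)-c(U(s))|=|\varphi(s)-c(V(s))|\le r,\qquad\forall\,s\in[1,3].
\end{equation}
Suppose that a path $(p,q):[0,1]\to\No\times\No$ avoids $C$ and satisfies
$p(0)=1$ and $p(1)=3$. Discarding what precedes the last time at which $p=1$,
we may assume that $p(\tau)\in[1,3]$ for every $\tau$. Since $C$ contains the
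diagonal, we have $p(\tau)\ne q(\tau)$ for every $\tau$.

We first check that $h(q(0))<1$. The function $h(q(\tau))-p(\tau)$ never
vanishes, because $h(q(\tau))=p(\tau)\ge1$ would give $q(\tau)=p(\tau)$. It is
nonpositive at $\tau=1$, hence it is negative everywhere, and in particular at
$\tau=0$.

Next we prove that
\begin{equation}\label{eq-3.3}
h(q(\tau))<1,\qquad\forall\,\tau\in[0,1].
\end{equation}
The continuous function
$$\beta(\tau):=2M\,h(q(\tau))-U(p(\tau))$$
is negative at $\tau=0$, by \eqref{eq-3.1} and the previous step. If
$\beta(\tau)=0$, then \eqref{eq-3.1} gives $0<h(q(\tau))\le1$. In this case
$q(\tau)$ is a point of the interval $]0,1]$ and
$$\varphi(q(\tau))=c\bigl(2M\,h(q(\tau))\bigr)=c\bigl(U(p(\tau))\bigr).$$
By \eqref{eq-3.2} we would have $(p(\tau),q(\tau))\in C$, which is excluded.
Therefore $\beta<0$ on $[0,1]$, and \eqref{eq-3.3} follows from $U\le2M$.

So $q$ is a path in $\No_0:=S\cup[0,1]$. Let $\rho:\No_0\to S$ be the continuous
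map which is the identity on $S$ and sends $s\in[0,1]$ to the class of $2Ms$.
On $\No_0$ we have $\varphi=c\circ\rho$. If $y:[0,1]\to\R$ is a continuous lift
of $\rho\circ q$, then $\varphi(q(\tau))=c(y(\tau))$ for every $\tau$. By
\eqref{eq-3.1}, the pair $(U\circ p,V\circ p)$ is a sweep. Lemma \ref{lem-2.2}
now yields a time $\tau$ at which $\varphi(q(\tau))$ equals $c(U(p(\tau)))$ or
$c(V(p(\tau)))$. By \eqref{eq-3.2}, $(p(\tau),q(\tau))\in C$, and we have
reached a contradiction.
\end{proof}

\begin{corollary}\label{cor-3.1}
Under the assumption of Lemma \ref{lem-3.1}, let $\psi$ be a homeomorphism of
$\No$ onto a metric space $(X,d)$ such that, for some $\eta\ge0$,
$$d(\psi(p),\psi(q))\le|\varphi(p)-\varphi(q)|+\eta,\qquad\forall\,p,q\in\No.$$
Then $\sigma_0^*(X)\le r+\eta$.
\end{corollary}

\begin{proof}
Suppose that $Z\subseteq X\times X$ is connected, with $\pi_1(Z)=X$ and
$\delta(Z)>r+\eta$. Then $(\psi\times\psi)^{-1}(Z)$ is a connected subset of the
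open set $(\No\times\No)\setminus C$, and it meets both $\{1\}\times\No$ and
$\{3\}\times\No$. As $\No\times\No$ is locally path connected, these two sets
are joined by a path which avoids $C$. This contradicts Lemma \ref{lem-3.1}.
\end{proof}

We can now prove the formula announced in the Introduction.

\begin{theorem}\label{th-3.2}
Let $A$ be a metric space homeomorphic to the circle. The infimum of
$\sigma_0^*(X)$, over all the continua $X$ containing an isometric copy of $A$,
is equal to $w(A)/2$. The infimum is the same if only nooses are allowed.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{th-3.1}. For the upper bound, we embed $A$
isometrically in a normed space $E$ and take a homeomorphism $c:S\to A$. Given
$r>w(A)/2$, we choose a sweep of mesh at most $2r$ and consider the associated
noose map $\varphi$. We give $E\times\R$ the norm $|(x,t)|:=|x|+|t|$ and, for
$\eta>0$, we define
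$$\psi:\No\to E\times\R,\qquad
\psi(p):=\bigl(\varphi(p),\tfrac{\eta}{3}\,h(p)\bigr).$$
This map is one-to-one, because $c$ is one-to-one on $S=h^{-1}(0)$ and $h$ is
one-to-one on $]0,3]$. Hence $X:=\psi(\No)$ is a noose containing
$A\times\{0\}$, and $\sigma_0^*(X)\le r+\eta$ by Corollary \ref{cor-3.1}. It
remains to let $r\to w(A)/2$ and $\eta\to0$.
\end{proof}

\begin{remark}\label{rem-3.1}
It may seem more natural to attach the path of the midpoints directly to the
curve. However, a sweep need not be monotone, and so it may uncover the point
of attachment after having left it. The second point could then enter the arc
behind the first one and escape from the circle. The first two pieces of the
noose map prevent this, as \eqref{eq-3.3} shows. The sweep used in the next
section does uncover its initial point.\hfill$\lhd$
\end{remark}

\section{Spiral curves and counterexamples in three-space}\label{sec-4}

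By Theorem \ref{th-3.2} and \eqref{eq-1.1}, either inequality in \eqref{eq-1.2}
would imply that $\sigma(A)\le w(A)$ for every simple closed curve $A$. We look
therefore for a curve whose span is larger than its width.

Consider the Archimedean spiral
$$a(s):=s\,e^{2\pi i s}\in\C,\qquad s\ge0,$$
for which $|a(s)|=s$ and $|a(s+1)-a(s)|=1$. We fix an integer $N\ge4$ and define
a path $g:[0,2N]\to\C$ by
$$
g(x):=
\begin{cases}
a(x), & 0\le x\le N-2,\\
x, & N-2\le x\le N,\\
a(2N-x), & N\le x\le2N.
\end{cases}
$$
It leaves the origin along the spiral, skips two turns by a radial segment and
comes back to the origin along the spiral. Notice that
\begin{equation}\label{eq-4.1}
|g(x)|=\min\{x,2N-x\}.
\end{equation}
The next two lemmas list the pairs of close points and of distant points that
we need.

\begin{lemma}\label{lem-4.1}
Let $P$ be the polygonal path in $[0,2N]^2$ with consecutive vertices
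\begin{gather*}
(0,2N),\quad(0,2N-1),\quad(N-2,N+1),\\
(N,N+1),\quad(2N-1,2N),\quad(2N,2N).
\end{gather*}
Then $|g(x)-g(y)|\le1$ at every point $(x,y)$ of $P$.
\end{lemma}

\begin{proof}
On the first and on the last segment, one of the two points is the origin and
the other has modulus at most $1$. On the second segment $y=2N-1-x$, so that
$g(x)=a(x)$ and $g(y)=a(x+1)$. On the third one, $g(x)=x\in[N-2,N]$ and
$g(y)=a(N-1)=N-1$. On the fourth one $y=x+1$, so that $g(x)=a(s+1)$ and
$g(y)=a(s)$, with $s=2N-y$.
\end{proof}

\begin{lemma}\label{lem-4.2}
Set
$$y_0:=N+\tfrac12,\qquad R_N:=\sqrt{4-(2N-5)^{-2}}.$$
Then the following inequalities hold:
\begin{itemize}
\item[$(a_1)$] $|g(x)-g(y_0)|\ge R_N$, for $0\le x\le N$;
\item[$(a_2)$] $|g(x)-g(x+\frac12)|\ge2$, for $N\le x\le N+\frac52$;
\item[$(a_3)$] $|g(x)-g(y_0)|\ge2$, for $N+\frac52\le x\le2N$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $g(y_0)=-(N-\frac12)$. By \eqref{eq-4.1}, $|g(x)|\le N-\frac52$ when
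$x\le N-\frac52$ or $x\ge N+\frac52$. This proves $(a_3)$, as well as $(a_1)$
for $x\le N-\frac52$. For $N-2\le x\le N$ the number $g(x)$ is positive, so its
distance from $g(y_0)$ exceeds $N-\frac12>2$.

The remaining values in $(a_1)$ are $x=N-\frac52+\theta$, with
$0\le\theta\le\frac12$. The angle between $g(x)$ and $g(y_0)$ is then
$2\pi\theta$. Using $\sin\pi\theta\ge2\theta$, we obtain
\begin{align*}
|g(x)-g(y_0)|^2&=(2-\theta)^2+4x\,(N-\tfrac12)\sin^2\pi\theta\\
&\ge4-4\theta+4(2N-5)^2\theta^2\;\ge\;4-(2N-5)^{-2}.
\end{align*}

In $(a_2)$ the two points lie on opposite rays from the origin. Their distance
is the sum of their moduli, which is at least $(N-\frac52)+(N-3)>2$.
\end{proof}

These distant pairs allow one point to visit the whole of $g$. To do the same
for the other point, we take two copies of $g$ in parallel planes and join
their centers. Precisely, we identify $\R^3$ with $\C\times\R$ and define a
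loop $c_N$ of period $L:=4N+4$ by
$$
c_N(x):=
\begin{cases}
(0,-x), & -2\le x\le0,\\
(g(x),0), & 0\le x\le2N,\\
(0,x-2N), & 2N\le x\le2N+2,\\
(g(4N+2-x),2), & 2N+2\le x\le4N+2.
\end{cases}
$$
Let $S_L:=\R/L\Z$ and, for $x\in S_L$, let $x^*:=4N+2-x$. The point $c_N(x^*)$
is the mirror image of $c_N(x)$ in the plane $\C\times\{1\}$.

\begin{lemma}\label{lem-4.3}
The loop $c_N$ has the following properties:
\begin{itemize}
\item[$(b_1)$] it admits a sweep of mesh at most $1$;
\item[$(b_2)$] there is a continuum $Z\subseteq S_L\times S_L$, with
$\pi_1(Z)=\pi_2(Z)=S_L$, such that $|c_N(x)-c_N(y)|\ge R_N$ for every
$(x,y)\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(b_1)$ we need a path $(u,v)$ in $\R^2$ along which $v-u$ goes from $0$ to
$L$. We build it in three steps. First, $(u,v)$ runs backwards along the path
$P$ of Lemma \ref{lem-4.1}, from $(2N,2N)$ to $(0,2N)$. Then we take
$$(u,v)=(-t,\,2N+t),\qquad 0\le t\le2,$$
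so that $c_N(u)=c_N(v)=(0,t)$. Finally we take
$$(u,v)=(-2-x,\,4N+2-y),$$
where $(x,y)$ runs forwards along $P$. In this last step $c_N(u)=(g(x),2)$ and
$c_N(v)=(g(y),2)$. The three pieces fit together, and the end point
$(-2N-2,\,2N+2)$ satisfies $v-u=L$. By Lemma \ref{lem-4.1}, the mesh is at most
$1$.

For $(b_2)$ we consider the following compact subsets of $S_L\times S_L$:
\begin{align*}
Z_0&:=[2N+2,\,4N+2]\times[0,2N],\\
Z_1&:=[-2,N]\times\{y_0\},\\
Z_2&:=\{(x,x+\tfrac12):\,N\le x\le N+\tfrac52\},\\
Z_3&:=[N+\tfrac52,\,2N+2]\times\{y_0\}.
\end{align*}
Each of them is connected. The set $Z_1$ meets $Z_0$ at
$(-2,y_0)=(4N+2,y_0)$, the set $Z_2$ meets $Z_1$ at $(N,y_0)$, and $Z_3$ meets
$Z_0$ at $(2N+2,y_0)$. Hence their union $Z'$ is a continuum, and
$\pi_1(Z')=S_L$.

The inequality $|c_N(x)-c_N(y)|\ge R_N$ holds on $Z'$. Indeed, on $Z_0$ the two
points lie in parallel planes at distance $2>R_N$. On $Z_1\cup Z_2\cup Z_3$ we
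use Lemma \ref{lem-4.2} when $0\le x\le2N$. For the other values of $x$, the
point $c_N(x)$ lies on the vertical axis, whose distance from $c_N(y_0)$ is
$N-\frac12>2$.

The homeomorphism $T(x,y):=(y^*,x^*)$ maps $Z_0$ onto itself and preserves the
value of $|c_N(x)-c_N(y)|$. Moreover, $\pi_2(T(Z'))=S_L$. Thus
$Z:=Z'\cup T(Z')$ has all the required properties.
\end{proof}

Putting together this loop and the noose of Section \ref{sec-3}, we obtain our
main result.

\begin{theorem}\label{th-4.1}
For every $\varepsilon>0$ there is a polygonal noose $X\subseteq\R^3$ such that,
with respect to the euclidean distance,
$$\sigma_0(X)\ge\sigma(X)\ge2-\varepsilon\qquad\mbox{and}\qquad
\sigma^*(X)\le\sigma_0^*(X)\le\tfrac12+\varepsilon.$$
\end{theorem}

\begin{proof}
We choose $N$ so that $R_N\ge2-\varepsilon/2$. After an affine change of the
parameter, $c_N$ becomes a loop $c$ of period $1$ and the sweep in $(b_1)$
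starts at $u=v=0$. We keep the name $Z$ for the corresponding subset of
$S\times S$ given by $(b_2)$. Let $\varphi:\No\to\R^3$ be the noose map
associated with $c$ and this sweep.

There is a piecewise linear embedding $\psi:\No\to\R^3$ with
$|\psi-\varphi|\le\varepsilon/4$ everywhere. To get one, we take a sufficiently
fine subdivision of $\No$, move slightly the images of its vertices so that no
four of them are coplanar, and extend linearly on the edges. We put
$X:=\psi(\No)$. For all $p,q\in\No$, the numbers $|\psi(p)-\psi(q)|$ and
$|\varphi(p)-\varphi(q)|$ differ by at most $\varepsilon/2$.

Corollary \ref{cor-3.1}, with $r=1/2$ and $\eta=\varepsilon/2$, gives
$\sigma_0^*(X)\le\frac12+\varepsilon$. On the other hand, both projections of
the continuum $(\psi\times\psi)(Z)$ are equal to $\psi(S)$. Hence
$$\sigma(X)\ge\delta\bigl((\psi\times\psi)(Z)\bigr)
\ge R_N-\varepsilon/2\ge2-\varepsilon.$$
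The other two inequalities are contained in \eqref{eq-1.1}.
\end{proof}

\begin{corollary}\label{cor-4.1}
For every $\kappa>1/4$ there is a polygonal noose $X\subseteq\R^3$ with
$$\sigma^*(X)<\kappa\,\sigma(X)\qquad\mbox{and}\qquad
\sigma_0^*(X)<\kappa\,\sigma_0(X).$$
In particular, both inequalities in \eqref{eq-1.2} are false.
\end{corollary}

\begin{proof}
We apply Theorem \ref{th-4.1} with $\varepsilon$ so small that
$\frac12+\varepsilon<\kappa(2-\varepsilon)$.
\end{proof}

\begin{remark}\label{rem-4.1}
Four turns of the spiral are enough to disprove \eqref{eq-1.2}, because
$R_4=\sqrt{35}/3>1.97$. The failure is also stable: the proof of Theorem
\ref{th-4.1} applies to every embedding of $\No$, polygonal or not, which is
uniformly close enough to $\varphi$.\hfill$\lhd$
\end{remark}

Two questions are left open. We do not know whether \eqref{eq-1.2} holds with
some smaller positive constant; by Corollary \ref{cor-4.1}, such a constant
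cannot exceed $1/4$. Nor do we know whether \eqref{eq-1.2} holds for continua in
the euclidean plane. Our example does not settle this case, since the radial
segment of $g$ crosses the returning spiral at the point $N-1$.

\begin{thebibliography}{99}

\bibitem{Da-84}
J. F. Davis, \textit{The equivalence of zero span and zero semispan},
Proc. Amer. Math. Soc. \textbf{90} (1984), 133--138.

\bibitem{GoPaYa-89}
J. E. Goodman, J. Pach and C. K. Yap, \textit{Mountain climbing, ladder moving,
and the ring-width of a polygon}, Amer. Math. Monthly \textbf{96} (1989),
494--510.

\bibitem{Ho-11}
L. C. Hoehn, \textit{A non-chainable plane continuum with span zero},
Fund. Math. \textbf{211} (2011), 149--174.

\bibitem{HoKa-09}
L. C. Hoehn and A. Karassev, \textit{Equivalent metrics and the spans of
graphs}, Colloq. Math. \textbf{114} (2009), 135--153.

\bibitem{HoOv-16}
L. C. Hoehn and L. G. Oversteegen, \textit{A complete classification of
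homogeneous plane continua}, Acta Math. \textbf{216} (2016), 177--216.

\bibitem{Le-64}
A. Lelek, \textit{Disjoint mappings and the span of spaces},
Fund. Math. \textbf{55} (1964), 199--214.

\bibitem{Le-76}
A. Lelek, \textit{An example of a simple triod with surjective span smaller
than span}, Pacific J. Math. \textbf{64} (1976), 207--215.

\bibitem{Le-77}
A. Lelek, \textit{On the surjective span and semispan of connected metric
spaces}, Colloq. Math. \textbf{37} (1977), 35--45.

\bibitem{Na-92}
S. B. Nadler, Jr., \textit{Continuum Theory. An Introduction},
Marcel Dekker, New York, 1992.

\bibitem{PiZa-07}
M. Pireddu and F. Zanolin, \textit{Cutting surfaces and applications to
periodic points and chaotic-like dynamics}, arXiv:0704.2328 (2007).

\bibitem{We-88}
T. West, \textit{Spans of simple triods},
Proc. Amer. Math. Soc. \textbf{102} (1988), 407--415.

\bibitem{We-89}
T. West, \textit{On the spans and width of simple triods},
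Proc. Amer. Math. Soc. \textbf{105} (1989), 776--786.

\bibitem{We-91}
T. West, \textit{The relationships of spans of convex continua in $\R^n$},
Proc. Amer. Math. Soc. \textbf{111} (1991), 261--265.

\end{thebibliography}

\end{document}
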